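\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\newtheorem*{thrm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ekt}{\mathbb{E}(\kappa,\tau)}
\newcommand{\Qt}{\mathbf{H}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ddiv}{div}

\title{A short proof of the spinorial characterization of surfaces in
3-dimensional homogeneous manifolds}
\author{Claude}
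\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Roth's spinorial characterization of surfaces in
$\Ss^2\times\R$, $\HH^2\times\R$ and $\Ekt$, $\tau\neq0$. A single identity
between quaternions turns the spinor into a moving frame, which is then
integrated. The fundamental theorem of surfaces in these spaces is not needed.
We also show that the characterization by the Dirac equation has exactly one
exception, which occurs when the vertical field is everywhere normal.
\end{abstract}

\noindent{\it keywords:} Dirac operator, generalized Killing spinors, isometric
immersions, moving frames.

\smallskip
\noindent{\it subjclass:} 53C27, 53C40, 53C30.

\section{Introduction}

Friedrich \cite{Fr} showed that an isometric immersion of a simply connected
surface into $\R^3$ is encoded by one spinor field, and Morel \cite{Mo} did the
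same for $\Ss^3$ and $\HH^3$. Roth \cite[Theorems 1--3]{Ro} extended this to the
homogeneous $3$-manifolds whose isometry group has dimension $4$. There, an
immersion corresponds to a generalized Killing spinor, and also to a solution of
a Dirac equation subject to a norm condition. His proof derives the Gauss and
Codazzi equations from a $23$-term expansion of the second derivative of the
spinor, and then applies the existence theorems of Daniel \cite{Da1,Da2}. The
Dirac equation is treated by a series of lemmas on half-spinors.

Parts of the result were later recovered from general representation theorems.
Bayard, Roth and Zavala Jim\'enez \cite{BRZ} obtain the case $\tau\neq0$ from a
theorem on submanifolds of metric Lie groups; see \cite{BT} for earlier
spinorial representations in such groups. Basilio, Bayard, Lawn and Roth
\cite{BBLR} obtain the case of $\Ss^2\times\R$ from a theorem on products of
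space forms. Both works use spinor bundles modelled on a whole Clifford algebra,
and both arrive at new characterizations for $\HH^2\times\R$.

In this paper we prove Roth's three theorems together (Theorem \ref{main}), in
the ordinary spinor bundle of the surface. Its fibres are quaternionic lines, so
one may divide by a spinor. This yields a moving frame, and the generalized
Killing equation prescribes its connection form (Lemma \ref{frame}). For
$\Ss^2\times\R$, viewed as $\R^3\setminus\{0\}$, the immersion is then given by
a formula. The other spaces are Lie groups, and an involution of the space of
solutions (Lemma \ref{normal}) provides a spinor whose frame satisfies the
Maurer--Cartan equation. This covers the imaginary equation of $\HH^2\times\R$
at no extra cost. The argument needs neither Daniel's theorems, nor the ambient
curvature tensor, nor spinors on the ambient space.

Several ingredients are borrowed. Integrating the $1$-form attached to a spinor
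is the method of \cite{Fr} and, for Lie groups, of \cite{BRZ}; our
Maurer--Cartan step is theirs in dimension $3$. A map to the sphere that is
quadratic in the spinor appears in \cite{BBLR}, and eigenspinors of the vertical
field are used in \cite{NR} for $\mathrm{Spin}^c$ structures. The expansion of
$\nabla\varphi$ in a basis generated by $\varphi$, which we apply to the Dirac
equation, is found in \cite{LR,AWW}. What we add is the reduction of the three
geometries to one computation, and the treatment of the open sets on which the
vertical field is normal (Lemma \ref{vertical}). These sets are overlooked in
\cite{Ro}, and they lead to an exception in the statement (Remark
\ref{counter}).

\section{Preliminaries}

We write $\Qt$ for the quaternions and identify $\R^3$ with $\im\Qt$, with basis
$\qi,\qj,\qk$. Thus $uv=-\la u,v\ra+u\times v$ for $u,v\in\R^3$. All objects are
smooth, and symmetric $2$-tensors are identified with endomorphisms.

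\subsection{Spinors on a surface}

Let $N$ be a connected, simply connected, oriented Riemannian surface. Let $J$
be the rotation by $\pi/2$, let $(e_1,e_2)$ be a local direct orthonormal frame,
and put $\omega=e_1\cdot e_2$, so that $X\cdot\omega=-JX$. The Dirac operator is
$D=\sum_j e_j\cdot\nabla_{e_j}$.

The Clifford algebra of the plane is $\Qt$. Its complex spin representation is
left multiplication on $\Qt$, the complex structure being right multiplication
by $\qi$. Hence the fibres of the spinor bundle $\Sigma N$ are right
$\Qt$-lines. The right action is parallel, commutes with Clifford
multiplication, and satisfies $i\varphi=\varphi\qi$. Wherever $\varphi\ne0$,
\begin{equation}\label{basis}
\varphi,\quad e_1\cdot\varphi,\quad e_2\cdot\varphi,\quad\omega\cdot\varphi
\end{equation}
is a real basis of $\Sigma N$, orthogonal for $\re\la\cdot,\cdot\ra$.

Let $E=TN\oplus\R\nu$, with $(e_1,e_2,\nu)$ direct and orthonormal. It acts on
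$\Sigma N$ by $\gamma(X+s\nu)\varphi=(JX+s\omega)\cdot\varphi$. Checking on
$e_1,e_2,\nu$ gives
\begin{equation}\label{cliff}
\gamma(U)\gamma(V)=-\la U,V\ra+\gamma(U\times V).
\end{equation}
A field $A$ of symmetric endomorphisms of $TN$ defines metric connections on $E$
and $\Sigma N$:
\begin{gather*}
\nb_XY=\nabla_XY+\la AX,Y\ra\nu,\qquad \nb_X\nu=-AX,\\
\nb_X\varphi=\nabla_X\varphi+\tfrac12AX\cdot\varphi .
\end{gather*}
With $W=AX\times\nu$ and $\nabla\nu=0$, they differ from $\nabla_X$ by
$V\mapsto W\times V$ and by $\frac12\gamma(W)$. Since
$[\frac12\gamma(W),\gamma(V)]=\gamma(W\times V)$, we have the Leibniz rule
\begin{equation}\label{leibniz}
\nb_X(\gamma(V)\varphi)=\gamma(\nb_XV)\varphi+\gamma(V)\nb_X\varphi .
\end{equation}

\subsection{The homogeneous manifolds and their coframes}

The ambient space $M$ is one of the following:
\begin{enumerate}[(a)]
\item $\Ss^2\times\R$, for which we set $\tau=0$ and $\eta=\frac12$;
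\item $\HH^2\times\R$, for which we set $\tau=0$ and $\eta=\frac i2$;
\item $\Ekt$ with $\tau\neq0$, for which we set
$\alpha=2\tau-\frac{\kappa}{2\tau}$.
\end{enumerate}
Its unit vertical field $\xi$ satisfies $\nabla^M_U\xi=\tau\,U\times\xi$. In
each case there is a global direct orthonormal coframe $\Theta:TM\to\R^3$ in
which the Levi-Civita connection reads
\begin{equation}\label{ambient}
\Theta(\nabla^M_UV)=U(\Theta V)+\Lambda(\Theta U,\Theta\xi)\times\Theta V,
\end{equation}
where
\[
\Lambda(u,p)=
\begin{cases}
u\times p&\text{in case (a)},\\
u_1\qk&\text{in case (b)},\\
\tau u-\alpha\la u,p\ra p&\text{in case (c)}.
\end{cases}
\]

\subsubsection{The product $\Ss^2\times\R$}

The map $(p,t)\mapsto z=e^tp$ identifies $M$ with $\R^3\setminus\{0\}$, endowed
with the metric $|dz|^2/|z|^2$. We take $\Theta=dz/|z|$, so that
$\Theta\xi=z/|z|=p$. For $u=\Theta U$ and $v=\Theta V$, the formula for a
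conformal change of metric gives
$\Theta(\nabla^M_UV)=U(v)+\la u,v\ra p-\la p,v\ra u$. This is (\ref{ambient}).

\subsubsection{The Lie groups}

In cases (b) and (c), $M$ is a Lie group with a left-invariant direct
orthonormal frame $(E_1,E_2,E_3=\xi)$. We take for $\Theta$ the dual coframe,
that is, the Maurer--Cartan form. Thus $\Theta\xi=\qk$.

In case (b), $M$ is the product of the group of maps $s\mapsto ys+x$, $y>0$,
with $\R$, and $\Theta=(dx/y,\,dy/y,\,dt)$. Here $[E_1,E_2]=-E_1$ and $E_3$ is
central. In case (c), $M$ is the simply connected group with
\[
[E_1,E_2]=2\tau E_3,\qquad [E_2,E_3]=\tfrac{\kappa}{2\tau}E_1,\qquad
[E_3,E_1]=\tfrac{\kappa}{2\tau}E_2
\]
(see \cite{Da2,Mi}). In both cases the bracket on $\R^3$ is therefore
\begin{equation}\label{bracket}
[u,v]_M=\Lambda(u,\qk)\times v-\Lambda(v,\qk)\times u .
\end{equation}
So the metric connection defined by (\ref{ambient}) has no torsion, and it is
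the Levi-Civita connection.

We shall use the following classical form of the Frobenius theorem
\cite[Chapter 3]{Sh}.

\begin{thrm}[Maurer--Cartan]
Let $G$ be a Lie group with Lie algebra $\mathfrak g$ and left Maurer--Cartan
form $\Theta$. Let $\theta$ be a $\mathfrak g$-valued $1$-form on a simply
connected manifold $N$, with $d\theta(X,Y)=-[\theta X,\theta Y]$. Then
$\theta=F^*\Theta$ for some map $F:N\to G$.
\end{thrm}

\section{Special spinor fields and moving frames}

\subsection{Generalized Killing spinors}

Fix on $N$ a symmetric $A$, a vector field $T$ and a function $f$ with
$f^2+|T|^2=1$. The unit section $T+f\nu$ of $E$ is also denoted by $\xi$. The
equations
\begin{equation}\label{struct}
\nabla_XT=f(AX-\tau JX),\qquad df(X)=-\la AX-\tau JX,T\ra
\end{equation}
are the tangent and normal parts of
\begin{equation}\label{xi}
\nb_X\xi=\tau\,X\times\xi .
\end{equation}
For $X\in TN$, define an endomorphism $K_X$ of $\Sigma N$ by
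\[
K_X=
\begin{cases}
\eta\,\big(X\cdot T+fX+\la X,T\ra\big)&\text{in cases (a), (b)},\\[2pt]
-\frac\tau2X\cdot\omega+\frac\alpha2\la X,T\ra(T\cdot\omega-f\omega)
&\text{in case (c)}.
\end{cases}
\]

\begin{defn}[\cite{Ro}]
A generalized Killing spinor is a solution $\varphi\not\equiv0$ of
\begin{equation}\label{killing}
\nabla_X\varphi=K_X\varphi-\tfrac12AX\cdot\varphi .
\end{equation}
\end{defn}

Equation (\ref{killing}) says that $\varphi$ is parallel for the connection
$\nb-K$. In particular, a generalized Killing spinor has no zero. Since
$\gamma(X)=-X\cdot\omega$ and $\gamma(X)\gamma(\xi)=X\cdot T+fX$, we can rewrite
$K$ as
\begin{equation}\label{K}
K_X=
\begin{cases}
\eta\,\gamma(X\times\xi)&\text{in cases (a), (b)},\\[2pt]
\frac12\gamma\big(\tau X-\alpha\la X,\xi\ra\xi\big)&\text{in case (c)}.
\end{cases}
\end{equation}

\subsection{The frame of a spinor}

By a \emph{frame} we mean a map $\Phi:E\to\R^3$ that is a direct linear isometry
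on each fibre. We write $\theta=\Phi|_{TN}$, which is an $\R^3$-valued $1$-form,
and $p=\Phi\xi$.

\begin{lem}\label{frame}
Let $\varphi$ be a spinor field without zeros. Define quaternions $\Phi(V)$ and
$q(X)$ by
\[
\gamma(V)\varphi=\varphi\,\Phi(V),\qquad \nb_X\varphi=\tfrac12\varphi\,q(X).
\]
Then $\Phi$ is a frame, $\re q=d\log|\varphi|^2$, and
\begin{equation}\label{key}
\Phi(\nb_XV)=X(\Phi V)+\im q(X)\times\Phi V .
\end{equation}
Every frame is obtained in this way from a spinor field of norm $1$.
\end{lem}

\begin{proof}
By (\ref{cliff}), $\Phi(U)\Phi(V)=-\la U,V\ra+\Phi(U\times V)$. Taking $U=V$
shows that $\Phi(V)$ is imaginary of norm $|V|$. The same identity then shows
that $\Phi$ preserves vector products, so $\Phi$ is a frame. The formula for
$\re q$ holds because $\nb$ is metric. Differentiating
$\gamma(V)\varphi=\varphi\,\Phi(V)$ by means of (\ref{leibniz}) gives
\[
\Phi(\nb_XV)+\tfrac12\Phi(V)q(X)=\tfrac12q(X)\Phi(V)+X(\Phi V),
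\]
which is (\ref{key}).

Replacing $\varphi$ by $\varphi a$, for a unit quaternion $a$, replaces $\Phi$
by $a^{-1}\Phi a$. As $\Ss^3\to SO(3)$ is a double covering, the unit spinors
inducing a given frame form a double covering of $N$. It has a section because
$N$ is simply connected.
\end{proof}

In this notation, (\ref{K}) turns (\ref{killing}) into
\begin{equation}\label{qac}
q=\Lambda(\theta,p)\qquad\text{in cases (a), (c)}.
\end{equation}
In case (b) it becomes $q=(\theta\times p)\,\qi$. When $p=\qk$, the right-hand
side is $(\theta_2\qi-\theta_1\qj)\,\qi=-\theta_2+\theta_1\qk$, so the equation
is
\begin{equation}\label{qb}
q=-\theta_2+\Lambda(\theta,p)\qquad\text{in case (b), if }p=\qk .
\end{equation}
The next lemma allows us to assume $p=\qk$ when $M$ is a group.

\begin{lem}\label{normal}
In cases (b) and (c), assume (\ref{struct}). If there is a generalized Killing
spinor, then there is one with $p=\qk$.
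\end{lem}

\begin{proof}
The map $c\varphi=-\gamma(\xi)\varphi\,\qk$ is an antilinear involution, and
$p=\qk$ means $c\varphi=\varphi$. We claim that $c$ commutes with $\nb-K$.

In case (b), $c$ commutes with $\nb$ by (\ref{xi}). It anticommutes with both
$i$ and $\gamma(X\times\xi)$, so it commutes with $K_X$. In case (c), right
multiplication by $\qk$ commutes with $\nb$ and $K_X$, while
\[
[\nb_X,\gamma(\xi)]=\tau\,\gamma(X\times\xi)=[K_X,\gamma(\xi)].
\]
This proves the claim. If $\varphi$ is a generalized Killing spinor, then
$\varphi+c\varphi$ is a solution of (\ref{killing}) fixed by $c$. If this
solution is zero, then $i\varphi$ is fixed by $c$.
\end{proof}

\section{Isometric immersions into the homogeneous manifolds}

\subsection{The result}

The Dirac equation of the problem is
\begin{equation}\label{dirac}
D\varphi=
\begin{cases}
(H-2\eta f)\varphi-\eta\,T\cdot\varphi&\text{in cases (a), (b)},\\[2pt]
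H\varphi+\big(\tau-\frac\alpha2|T|^2\big)\omega\cdot\varphi
-\frac\alpha2f\,T\cdot\omega\cdot\varphi&\text{in case (c)},
\end{cases}
\end{equation}
and the norm condition is
\begin{equation}\label{norm}
X|\varphi|^2=
\begin{cases}
0&\text{in cases (a), (c)},\\
\re\la iX\cdot T\cdot\varphi+ifX\cdot\varphi,\varphi\ra&\text{in case (b)}.
\end{cases}
\end{equation}
For $\varphi$ without zeros, define the energy-momentum tensor $Q_\varphi$ and a
second symmetric tensor $B$ by
\begin{align*}
2Q_\varphi(X,Y)&=|\varphi|^{-2}
\re\la X\cdot\nabla_Y\varphi+Y\cdot\nabla_X\varphi,\varphi\ra,\\
B(X,Y)&=-|\varphi|^{-2}\re\la X\cdot K_Y\varphi+Y\cdot K_X\varphi,\varphi\ra .
\end{align*}
Inserting the definition of $K$, we find that $B(X,Y)$ equals
\[
\begin{array}{ll}
f\la X,Y\ra&\text{in case (a)},\\[3pt]
|\varphi|^{-2}\re\big\la i\big(\la X,Y\ra T-\frac12\la X,T\ra Y
-\frac12\la Y,T\ra X\big)\cdot\varphi,\varphi\big\ra&\text{in case (b)},\\[3pt]
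-\frac\alpha2\big(\la X,T\ra\la Y,JT\ra+\la Y,T\ra\la X,JT\ra\big)
&\text{in case (c)}.
\end{array}
\]

\begin{thm}\label{main}
Let $M$ be one of the spaces (a), (b), (c), and let $N$ be a connected, simply
connected, oriented Riemannian surface. Let a vector field $T$ and functions
$f,H$ on $N$ satisfy
\begin{equation}\label{hyp}
\left\{\begin{array}{l}
f^2+|T|^2=1,\\
\la\nabla_XT,Y\ra=\la\nabla_YT,X\ra+2\tau f\la X,JY\ra,\\
\ddiv T=2Hf .
\end{array}\right.
\end{equation}
For a field $A$ of symmetric endomorphisms of trace $2H$, consider the following
statements.
\begin{enumerate}[i)]
\item There is an isometric immersion $F:N\to M$ with Weingarten operator $A$,
hence mean curvature $H$, such that $\xi=dF(T)+f\nu$. Here $\nu$ is the unit
normal given by the orientations.
\item There is a generalized Killing spinor, and (\ref{struct}) holds.
\item There is a spinor field $\varphi$ without zeros that satisfies
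(\ref{dirac}), (\ref{norm}) and
\begin{equation}\label{grad}
\grad f=-2Q_\varphi(T)-B(T)-\tau JT,
\end{equation}
and for which $2Q_\varphi+B=A$.
\end{enumerate}
If $T\not\equiv0$, which is automatic for $\tau\neq0$, the three statements are
equivalent. If $T\equiv0$, then i) and ii) are equivalent, and they hold if and
only if iii) holds and $A=0$.

Moreover, (\ref{dirac}) and (\ref{norm}) force $2Q_\varphi+B$ to have trace
$2H$. So if only the spinor is given, the last equality in iii) serves as the
definition of $A$.
\end{thm}

\begin{rem}
Cases (a), (b), (c) are Theorems 1, 2, 3 of \cite{Ro}, which we quote from the
2007 arXiv text. We have made explicit the conventions used there: $\varphi$ is
non-trivial, $A$ is symmetric of trace $2H$, and $A=2Q_\varphi+B$ in iii). The
last identity determines $B$, and Proposition \ref{diracprop} shows that the
values printed in \cite{Ro} need the following corrections. In case (a) the sign
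of $B$ changes, and with it the sign of the term $fT$ in iii). In case (b) the
first term of $B$ changes sign and the factor $|\varphi|^{-2}$ is added; also
$B(T)$ enters iii) with a minus sign, as it does in Roth's proof. In case (c)
the off-diagonal entries of $B$ change sign. The proviso for $T\equiv0$ is
absent from \cite{Ro}, and Remark \ref{counter} shows that it is necessary.
\end{rem}

\subsection{Generalized Killing spinors and immersions}

\begin{prop}\label{immersion}
Statements i) and ii) are equivalent.
\end{prop}

\begin{proof}
Assume ii), and let $\Phi$ be the frame of a generalized Killing spinor. In
cases (b) and (c), choose the spinor so that $p=\qk$, by Lemma \ref{normal}.
Then $\im q=\Lambda(\theta,p)$ by (\ref{qac}) and (\ref{qb}), and (\ref{key})
becomes
\begin{equation}\label{adapted}
\Phi(\nb_XV)=X(\Phi V)+\Lambda(\theta X,p)\times\Phi V .
\end{equation}
We look for a map $F:N\to M$ such that
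\begin{equation}\label{F}
F^*\Theta=\theta,\qquad (\Theta\xi)\circ F=p .
\end{equation}

In case (a), the form $\la\theta,p\ra=\la\cdot,T\ra$ is closed by (\ref{hyp}),
so it equals $dh$ for some function $h$. Taking $V=\xi$ in (\ref{adapted}) and
using (\ref{xi}), we get
\[
dp=-(\theta\times p)\times p=\theta-p\,dh .
\]
Hence $F=e^hp$ satisfies $dF=e^h\theta$ and $|F|=e^h$, which gives (\ref{F}).

In cases (b) and (c), we use $\nb_XY-\nb_YX=[X,Y]$, which holds because $A$ is
symmetric. With (\ref{adapted}) and (\ref{bracket}), it gives
\[
d\theta(X,Y)=-\Lambda(\theta X,\qk)\times\theta Y
+\Lambda(\theta Y,\qk)\times\theta X=-[\theta X,\theta Y]_M .
\]
The Maurer--Cartan theorem provides $F$ with $F^*\Theta=\theta$. The second
condition in (\ref{F}) holds since both sides equal $\qk$.

In all cases, (\ref{F}) says that the direct isometry
$\Theta^{-1}\Phi:E\to F^*TM$ extends $dF$ and sends $T+f\nu$ to $\xi$. By
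(\ref{ambient}) and (\ref{adapted}), it carries $\nb$ to $\nabla^M$. So $F$ is
an isometric immersion whose unit normal is the image of $\nu$, and
$\nb_X\nu=-AX$ shows that its Weingarten operator is $A$. This proves i).

Conversely, assume i) and identify $E$ with $F^*TM$. By the Gauss and Weingarten
formulas, $\nb$ is the pull-back of $\nabla^M$. This gives (\ref{xi}), hence
(\ref{struct}). By Lemma \ref{frame}, the frame $\Phi=\Theta$ comes from a unit
spinor field $\varphi$. We have $\re q=0$, and comparing (\ref{key}) with
(\ref{ambient}) gives $q=\Lambda(\theta,p)$. In cases (a) and (c) this is
(\ref{qac}). In case (b), $p=\qk$ and $\theta_2=d\log(y\circ F)$. Multiplying
$\varphi$ by $(y\circ F)^{-1/2}$ leaves $\Phi$ unchanged and adds $-\theta_2$ to
$q$, which gives (\ref{qb}).
\end{proof}

\subsection{Generalized Killing spinors and the Dirac equation}

\begin{prop}\label{diracprop}
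A spinor field $\varphi$ without zeros satisfies (\ref{dirac}) and (\ref{norm})
if and only if it satisfies (\ref{killing}) for some symmetric $A$ of trace
$2H$. In that case $A=2Q_\varphi+B$.
\end{prop}

\begin{proof}
By the definition of $K$, equations (\ref{dirac}) and (\ref{norm}) read
\[
D\varphi-\sum_je_j\cdot K_{e_j}\varphi=H\varphi,\qquad
\re\la\nabla_X\varphi-K_X\varphi,\varphi\ra=0 .
\]
Expand in the basis (\ref{basis}):
\[
\nabla_X\varphi-K_X\varphi
=r(X)\varphi-\tfrac12SX\cdot\varphi+\la Z,X\ra\,\omega\cdot\varphi,
\]
where $r$ is a real $1$-form, $S$ an endomorphism field and $Z$ a vector field.
The norm condition means $r=0$. When $r=0$, the Dirac equation becomes
\[
\tfrac12(\tr S)\,\varphi-JZ\cdot\varphi
-\tfrac12\big(\la Se_1,e_2\ra-\la Se_2,e_1\ra\big)\,\omega\cdot\varphi=H\varphi .
\]
As (\ref{basis}) is a basis, this means that $\tr S=2H$, $Z=0$ and $S$ is
symmetric. The equivalence follows, with $A=S$. Finally, (\ref{killing}) gives
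\[
(2Q_\varphi+B)(X,Y)
=-\frac{\re\la(X\cdot AY+Y\cdot AX)\cdot\varphi,\varphi\ra}{2|\varphi|^2}
=\la AX,Y\ra .\qedhere
\]
\end{proof}

It remains to recover the first equation of (\ref{struct}) from the second. The
first paragraph of the next proof is the argument of \cite{Ro}. The rest is
needed only when $T$ vanishes on an open set.

\begin{lem}\label{vertical}
Assume (\ref{hyp}) and $T\not\equiv0$. Let $A$ be symmetric of trace $2H$, and
suppose that there is a generalized Killing spinor $\varphi$. Then the second
equation of (\ref{struct}) implies the first.
\end{lem}

\begin{proof}
By (\ref{hyp}), the tensor $a=\nabla T-f(A-\tau J)$ is symmetric and trace-free.
At each point it is therefore zero or invertible. Since
\[
\la aX,T\ra=\tfrac12X|T|^2+f\,df(X)=0,
\]
it vanishes on $\{T\neq0\}$.

Let $\Omega$ be the interior of $\{T=0\}$. On $\Omega$, (\ref{hyp}) gives
$f=\pm1$, $\tau=0$ and $H=0$. So $a=-fA$ and
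$\nabla_X\varphi=(\eta fX-\frac12AX)\cdot\varphi$ there. Differentiating, we
obtain the spinorial curvature
\[
\mathcal R(e_1,e_2)\varphi=-\tfrac12\,d^\nabla\!A(e_1,e_2)\cdot\varphi
-\big(2\eta^2+\tfrac12\det A\big)\,\omega\cdot\varphi ,
\]
where $d^\nabla\!A(X,Y)=(\nabla_XA)Y-(\nabla_YA)X$. On any surface the left-hand
side is a real multiple of $\omega\cdot\varphi$. Since $\eta^2$ is real and
(\ref{basis}) is a basis, $d^\nabla\!A=0$ on $\Omega$.

Thus $d^\nabla a=0$ on the dense open set $\Omega\cup\{T\ne0\}$, and hence on
$N$. For a symmetric trace-free $2$-tensor, this is the Cauchy--Riemann equation
for $a_{11}-ia_{12}$ in conformal coordinates. So $a$ is the real part of a
holomorphic quadratic differential. It vanishes on the non-empty open set
$\{T\neq0\}$, hence everywhere.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Proposition \ref{immersion} gives the equivalence of i) and ii). When
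$A=2Q_\varphi+B$, equation (\ref{grad}) is the second equation of
(\ref{struct}). So by Proposition \ref{diracprop}, statement iii) is exactly
statement ii) with the first equation of (\ref{struct}) omitted, for the same
spinor.

If $T\not\equiv0$, Lemma \ref{vertical} supplies the omitted equation. If
$T\equiv0$, then (\ref{hyp}) gives $f=\pm1$ and $\tau=0$, and the omitted
equation is $A=0$. The assertion on the trace of $2Q_\varphi+B$ is contained in
Proposition \ref{diracprop}.\qed

\begin{rem}\label{counter}
The exception occurs for both products. Take $T=0$, $f=1$ and $H=0$, so that
(\ref{hyp}) and (\ref{grad}) hold trivially. An immersion as in i) lies in a
horizontal slice, so $N$ must have constant curvature $1$ in case (a) and $-1$
in case (b).

In case (a), let $N$ be the Euclidean plane and $\varphi_0$ a parallel unit
spinor. Then $\varphi=(\cos x_1+\sin x_1\,e_1)\cdot\varphi_0$ has norm $1$ and
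satisfies $D\varphi=-\varphi$. So iii) holds and i) fails.

In case (b), let $N$ be a helicoid in $\HH^3$, with Weingarten operator $A_0$.
An imaginary Killing spinor of $\HH^3$ restricts to a non-trivial solution of
$\nabla_X\psi=\frac i2JX\cdot\psi-\frac12A_0X\cdot\psi$ (see \cite{Mo}). Since
$(1-\omega)\cdot JX=X\cdot(1-\omega)$, the spinor $\varphi=(1-\omega)\cdot\psi$
solves (\ref{killing}) with $A=-JA_0$, which is symmetric and trace-free. So
iii) holds by Proposition \ref{diracprop}. But the curvature $-1+\det A_0$ of
$N$ is not identically $-1$, and i) fails.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AWW} B. Ammann, H. Wei\ss, F. Witt, \emph{The spinorial energy
functional on surfaces}, arXiv:1407.2590.

\bibitem{BBLR} A. Basilio, P. Bayard, M.-A. Lawn, J. Roth, \emph{Spinorial
representation of submanifolds in a product of space forms}, arXiv:2206.00956.

\bibitem{BRZ} P. Bayard, J. Roth, B. Zavala Jim\'enez, \emph{Spinorial
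representation of submanifolds in metric Lie groups}, J. Geom. Phys.
\textbf{114} (2017), 348--374.

\bibitem{BT} D. A. Berdinsky, I. A. Taimanov, \emph{Surfaces in
three-dimensional Lie groups}, Siberian Math. J. \textbf{46} (2005),
1005--1019.

\bibitem{Da1} B. Daniel, \emph{Isometric immersions into $\Ss^n\times\R$ and
$\HH^n\times\R$ and applications to minimal surfaces}, Trans. Amer. Math. Soc.
\textbf{361} (2009), 6255--6282.

\bibitem{Da2} B. Daniel, \emph{Isometric immersions into 3-dimensional
homogeneous manifolds}, Comment. Math. Helv. \textbf{82} (2007), 87--131.

\bibitem{Fr} T. Friedrich, \emph{On the spinor representation of surfaces in
Euclidean 3-space}, J. Geom. Phys. \textbf{28} (1998), 143--157.

\bibitem{LR} M.-A. Lawn, J. Roth, \emph{Isometric immersions of hypersurfaces in
4-dimensional manifolds via spinors}, arXiv:0803.2621.

\bibitem{Mi} J. Milnor, \emph{Curvatures of left invariant metrics on Lie
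groups}, Adv. Math. \textbf{21} (1976), 293--329.

\bibitem{Mo} B. Morel, \emph{Surfaces in $\Ss^3$ and $\HH^3$ via spinors},
S\'emin. Th\'eor. Spectr. G\'eom. (Grenoble) \textbf{23} (2004--2005),
131--144.

\bibitem{NR} R. Nakad, J. Roth, \emph{Hypersurfaces of $\mathrm{Spin}^c$
manifolds and Lawson type correspondence}, arXiv:1203.3034.

\bibitem{Ro} J. Roth, \emph{Spinorial characterizations of surfaces into
three-dimensional homogeneous manifolds}, J. Geom. Phys. \textbf{60} (2010),
1045--1061; arXiv:0706.3107.

\bibitem{Sh} R. W. Sharpe, \emph{Differential Geometry: Cartan's Generalization
of Klein's Erlangen Program}, Graduate Texts in Mathematics 166, Springer, 1997.

\end{thebibliography}
\end{document}
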